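\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ts}{T^\star}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{{\rm h}}
\newcommand{\Bi}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\dD}{\dot\Delta}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[One component in the largest scale invariant space]{One velocity component in the largest scale invariant space near a possible Navier-Stokes blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin, Gallagher and Zhang proved that, at a blow-up of the three-dimensional Navier-Stokes equations, no component of the velocity can tend to $0$ in $\dot H^{\frac12}$ faster than a logarithmic rate. We prove a statement of this kind in $\Bi$, the largest scale invariant space, with no assumption on the other two components. We also show that every component has an infinite norm in a family of scale invariant Chemin-Lerner spaces whose regularity index is arbitrarily close to $-1$.
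\end{abstract}

\maketitle

\noindent{\sl Keywords:} Incompressible Navier-Stokes equations, blow-up criteria, Besov spaces

\noindent{\sl AMS Subject Classification:} 35Q30, 76D03

\section{Introduction}

We study how small one component of the velocity can be when an incompressible viscous flow in $\R^3$ approaches a singular time. The equations are
$$
(NS)\qquad \partial_t v+\dive(v\otimes v)-\Delta v+\nabla p=0,\qquad \dive v=0,\qquad v|_{t=0}=v_0 .
$$
Throughout, $v_0$ belongs to $H^1(\R^3)$ and $v$ is the maximal solution in $C([0,\Ts[;H^1)$. For positive times it is smooth with values in every $H^m$, and $p=(-\Delta)^{-1}\sum\partial_\alpha\partial_\beta(v^\alpha v^\beta)$. Two features of $(NS)$ are used constantly:
\begin{itemize}
\item the system is invariant under the scaling $v\mapsto\lambda v(\lambda^2t,\lambda x)$;
\item the energy satisfies
\begin{equation}\label{energy}
\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v(t')\|_{L^2}^2dt'=\|v_0\|_{L^2}^2 .
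\end{equation}
\end{itemize}

If $\Ts$ is finite, J. Leray \cite{Le} showed that
\begin{equation}\label{leray}
\|\nabla v(t)\|_{L^2}^4\geq \frac c{\Ts-t}\,\cdotp
\end{equation}
Such bounds survive in much weaker norms. For $0\le\gamma<1/2$, set
\begin{equation}\label{heatnorm}
\|f\|_{\dot B^{-1+2\gamma}_{\infty,\infty}}=\sup_{s>0}s^{\frac12-\gamma}\|e^{s\Delta}f\|_{L^\infty}.
\end{equation}
This defines the largest translation invariant Banach space of distributions with its scaling (Y. Meyer \cite{Me}). In particular $\Bi$ contains $\dot H^{\frac12}$, $L^3$ and $BMO^{-1}$. For $\gamma>0$ the norm \eqref{heatnorm} of $v(t)$ is at least $c_\gamma(\Ts-t)^{-\gamma}$ (see \cite[Theorem 1.1]{CGZ}). For $\gamma=0$ it cannot remain small up to $\Ts$ (A. Cheskidov and R. Shvydkoy \cite{CS}). In $L^3$ the solution is unbounded, by the theorem of L. Escauriaza, G. Seregin and V. \v Sver\'ak \cite{ESS}.

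Criteria involving a single component $v\cdot\sigma$, with $\sigma\in\mathbb S^2$, go back to J. Neustupa and P. Penel \cite{NP}; see also \cite{KZ,CT}. Scale invariant ones have mostly been obtained for a finite time exponent $r$. Blow-up is impossible if $v\cdot\sigma$ lies in $L^r_t(\dot H^{\frac12+\frac2r})$ with $2\le r<\infty$ \cite{CZ,CZZ,HLLZ,CGZ}, and recent refinements in Besov spaces built on $L^2$ are given in \cite{LYZ,GXZ}. In Lebesgue spaces, D. Chae and J. Wolf \cite{CW} treated $L^r_t(L^q)$ with $2/r+3/q<1$. W. Wang, D. Wu and Z. Zhang \cite{WWZ} reached the line $2/r+3/q=1$, $3<q<\infty$, with the Lorentz space $L^{r,1}$ in time. On that line there is also a criterion in $\widetilde L^r_t(\dot B^0_{q,1})$, $2<r<\infty$, due to Guo, Wang and Xiong and reported in \cite{GXZ}.

For $r=\infty$, J.-Y. Chemin, I. Gallagher and P. Zhang \cite[Theorem 1.3]{CGZ} proved that if $\Ts$ is finite, then
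\begin{equation}\label{cgz}
\sup_{t'\in[t,\Ts[}\|v(t')\cdot\sigma\|_{\dot H^{\frac12}}\geq c\,\log^{-\frac12}\Big(e+\frac{\|v(t)\|_{L^2}^4}{\Ts-t}\Big).
\end{equation}
They also obtained a constant lower bound in a logarithmic reinforcement of $\dot H^{\frac12}$ \cite[Theorem 1.4]{CGZ}; see \cite{Ho} for related statements. The results we know of that use weaker norms at this endpoint, such as \cite{WZ,KRZ,KN}, assume a scale invariant bound on the other components.

Our main theorem needs no such assumption, and its norm is weaker even than that of $\Bi$. For $0<s\le e^{-e}$ we write
$$
\Lambda(s)=|\log s|\,\log|\log s| .
$$

\begin{theo}\label{th1}
There is an absolute constant $c_0>0$ such that, if $\Ts$ is finite, then for every $\sigma\in\mathbb S^2$,
$$
\limsup_{t\to\Ts}\ \Lambda(\Ts-t)\sup_{0<s\le \Ts-t}s^{\frac12}\big\|e^{s\Delta}(v(t)\cdot\sigma)\big\|_{L^\infty}\geq c_0 .
$$
\end{theo}

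By \eqref{heatnorm} it follows that, for $0\le\gamma<1/2$,
\begin{equation}\label{cor1}
\limsup_{t\to\Ts}\ \Lambda(\Ts-t)\,(\Ts-t)^\gamma\,\|v(t)\cdot\sigma\|_{\dot B^{-1+2\gamma}_{\infty,\infty}}\geq c_0 .
\end{equation}
For $\gamma=0$ this is the counterpart of \eqref{cgz} in the largest scale invariant space. For $\gamma>0$ it says that each component attains the rate known for the whole field, up to the factor $\Lambda$. As $\Lambda$ is decreasing, we also get the counterpart of \cite[Theorem 1.4]{CGZ}: for every $s_0\in\,]0,e^{-e}]$,
$$
\limsup_{t\to\Ts}\ \sup_{0<s\le s_0}\Lambda(s)\,s^{\frac12}\big\|e^{s\Delta}(v(t)\cdot\sigma)\big\|_{L^\infty}\geq c_0 .
$$

To see what is gained, let $\tau=\Ts-t$, let $\widehat\phi$ be a nonzero test function, and suppose that $v\cdot\sigma$ behaves like $\tau^{-\frac58}\cos(\tau^{-\frac34}x_1)\phi(\tau^{-\frac58}x)$. This is compatible with \eqref{energy} and with the unconditional criteria quoted above: the $\dot H^{\frac12}$ norm tends to infinity, and so do all the $L^q$ norms with $q>3$, faster than the self-similar rate. The $\Bi$ norm is of size $\tau^{\frac18}$, so Theorem \ref{th1} excludes this behaviour.

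The iterated logarithm is not needed when the Lebesgue index is finite. The dyadic blocks $\dD_j$ and the norms below are recalled in the Appendix.

\begin{theo}\label{th2}
For each $q\in[2,\infty[$ there is $c_q>0$ such that, if $\Ts$ is finite, then for every $\sigma\in\mathbb S^2$,
$$
\limsup_{t\to\Ts}\ |\log(\Ts-t)|\ \|v(t)\cdot\sigma\|_{\dot B^{-1+\frac3q}_{q,\infty}}\geq c_q .
$$
\end{theo}

This applies in particular to the $L^3$ and $L^{3,\infty}$ norms. Our last result is scale invariant and involves no smallness.

\begin{theo}\label{th3}
Assume that $\Ts$ is finite. Let $\sigma\in\mathbb S^2$, $t^\circ\in[0,\Ts[$ and $q\in[2,\infty]$, and set
$$
\e_j=2^{j(\frac3q-1)}\sup_{t\in[t^\circ,\Ts[}\|\dD_j(v(t)\cdot\sigma)\|_{L^q}.
$$
Then $\sum_{j\in\Z}\e_j=\infty$ if $q$ is finite, and $\sum_{j\in\Z}\e_j\log(e+\e_j^{-1})=\infty$ if $q=\infty$.
\end{theo}

Thus no component belongs to $\widetilde L^\infty([t^\circ,\Ts[;\dot B^{-1+\frac3q}_{q,1})$ for finite $q$.

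These results fall short of the most natural statement, which is \eqref{cor1} with $\gamma=0$ and without the weight $\Lambda$. We can neither prove nor disprove it, even in $L^3$, and the same goes for a one-component version of \cite{ESS}. Moreover the weaker norm costs a larger power of the logarithm, so in $\dot H^{\frac12}$ itself \eqref{cgz} gives the better rate.

The paper is organized as follows. Section \ref{sec2} derives the theorems from three lemmas. The first two show that the scaled energy in horizontal slabs grows at most like a small power of the logarithm of the inverse thickness. The third is an enstrophy estimate which tolerates such growth. Section \ref{sec3} contains the proofs of the lemmas. Testing the energy balance against a one-dimensional backward heat kernel is an idea of \cite{CW}, and summing the resulting errors over scales comes from \cite{WWZ}. What we add is a bound on the energy flux by norms of regularity $-1$ (Lemma \ref{flux}), and its coupling with a regularity threshold that is polynomial in the size of the other components (Lemma \ref{enst}).

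\section{Proof of the theorems}\label{sec2}

After a rotation we have $\sigma=e_3$. We write $\tau=\Ts-t$, $\nabla_\h=(\partial_1,\partial_2)$, $j^+=\max(j,0)$ and $B=\frac12|v|^2+p$. From now on Besov norms are the dyadic ones. Constants $C$ may depend on $q$ but not on the solution, while $A$ and $A'$ may depend on the solution. By Bernstein's inequality it is enough to treat $q\geq6$.

For an integer $k$ and $t_0\in\,]4^{-k},\Ts[$, let $I_k=[t_0-4^{-k},t_0]$ and
$$
E_k(t_0)=2^k\sup_{z\in\R}\Big(\sup_{t\in I_k}\int_{|x_3-z|<2^{-k}}|v|^2dx+\int_{I_k}\int_{|x_3-z|<2^{-k}}|\nabla v|^2dxdt\Big).
$$
By \eqref{energy}, Bernstein's inequality and \eqref{kinf},
\begin{equation}\label{basic}
\begin{gathered}
E_k(t_0)\le2^{k+1}\|v_0\|_{L^2}^2,\\
2^{-k}\|\dD_kv(t_0)\|_{L^\infty}\le C\min\Big\{2^{\frac k2}\|v_0\|_{L^2},\ E_k(t_0)^{\frac12},\ 2^{-\frac k2}\|\nabla v(t_0)\|_{L^2}\Big\}.
\end{gathered}
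\end{equation}
The first and third bounds in the minimum hold for all $k\in\Z$. We define the flux at scale $2^{-k}$ by
$$
F_k(t_0)=\sup_{z,\,g}\ 4^k\int_{I_k}\Big|\int_{\R^3}B\,v^3\,g\big(t,2^k(x_3-z)\big)dx\Big|dt ,
$$
where $z$ ranges over $\R$ and $g(t,y)$ over the measurable functions which are $C^2$ in $y$ and satisfy $|\partial_y^lg|\le e^{-|y|}$ for $l=0,1,2$. We shall often use the elementary inequality
\begin{equation}\label{sum}
\sum_{j\in\Z}\min\big\{\alpha,2^{-\frac{|j|}2}R\big\}\le C\alpha\log(e+R/\alpha),\qquad \alpha,R>0 .
\end{equation}

\begin{proof}[Proof of Theorems {\rm\ref{th1}} and {\rm\ref{th2}}]
For Theorem \ref{th1} we take $q=\infty$ and $\ell(n)=n\log n$. For Theorem \ref{th2} we take $\ell(n)=n$. Suppose that the upper limit in question is less than a small number $c$.

In the case of Theorem \ref{th1}, let $J(t)$ be the least integer with $4^{1-J(t)}\le\tau$, and set $b=\dot S_{J(t)}v^3$ and $a=v^3-b$. Then $\dD_ja=0$ for $j<J(t)-1$, and \eqref{heatblocks} gives
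$$
\|a\|_{\Bi}+\tau^{\frac12}\|b\|_{L^\infty}+\tau\|\nabla b\|_{L^\infty}\le C\sup_{0<s\le\tau}s^{\frac12}\|e^{s\Delta}v^3\|_{L^\infty}.
$$
In the case of Theorem \ref{th2}, set $a=v^3$ and $b=0$. In both cases, with $\eta=Cc$, we have for all large $n$
\begin{equation}\label{hyp}
\|a(t)\|_{\dot B^{-1+\frac3q}_{q,\infty}}+\tau^{\frac12}\|b(t)\|_{L^\infty}+\tau\|\nabla b(t)\|_{L^\infty}\le\frac\eta{\ell(n)}\quad\text{whenever}\quad\tau\le2^{-\frac n4}.
\end{equation}
We first control the energies $E_k$ by means of two lemmas, proved in Section \ref{sec3}.

\begin{lemme}\label{slab}
There is a constant $C_0\geq1$ such that, for $k_0\le k$ and $4^{-k_0}<t_0<\Ts$,
$$
E_k(t_0)\le C_0\Big(E_{k_0}(t_0)+\sum_{m=k_0}^{k-1}F_m(t_0)\Big).
$$
\end{lemme}

\begin{lemme}\label{flux}
Let $6\le q\le\infty$. Assume that $v^3=a+b$ on $I_k$, where $a(t)\in L^2$ and $2^{i(\frac3q-1)}\|\dD_ia(t)\|_{L^q}\le\e_i$ for all $i\in\Z$ and $t\in I_k$. Set
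$$
\widetilde\e_n=\sum_{i\in\Z}2^{-\frac{|i-n|}2}\e_i\qquad\text{and}\qquad\beta=2^k\int_{I_k}\|b(t)\|_{L^\infty}dt .
$$
Then
$$
F_k\le CE_k\sum_{j\in\Z}\min\Big\{2^{-\frac{|j|}q}\,\widetilde\e_{k+j^+}+\beta,\ 2^{-\frac{|j|}2}E_k^{\frac12}\Big\}.
$$
\end{lemme}

\noindent{\it Continuation of the proof of Theorems {\rm\ref{th1}} and {\rm\ref{th2}}.}
Fix a large integer $k_0$. Let $k\geq k_0$ and $\Ts-t_0\le2^{-\frac k2}$. For $k_0\le m\le k$ we have $\tau\le2^{-\frac m2}+4^{-m}\le2^{-\frac m4}$ on $I_m$, and $\int_{I_m}\tau^{-\frac12}dt\le2^{1-m}$. By \eqref{hyp}, Lemma \ref{flux} applies on $I_m$ with $\widetilde\e_n+\beta\le C\eta/\ell(m)$ for all $n$, and with $\beta=0$ if $q$ is finite.

For finite $q$ this gives $F_m\le C\eta E_m/m$. For $q=\infty$ we use \eqref{sum} with $\alpha=C\eta/(m\log m)$, noting that $e+1/\alpha\le m^2$ when $k_0$ is large. In both cases there is $\kappa=C\eta$ such that
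$$
C_0F_m\le\kappa\,\theta_m\,S\log(mS)\quad\text{whenever}\quad S\geq\max(1,E_m),\qquad\text{with}\quad\theta_m=\frac1{m\log m}\,\cdotp
$$
We choose $c$ so that $\kappa\le1/25$ and $\eta\le1$. Define a sequence, which does not depend on $t_0$, by
\begin{equation}\label{S0}
S_{k_0}=1+C_02^{k_0+1}\|v_0\|_{L^2}^2
\end{equation}
and $S_{m+1}=S_m\big(1+\kappa\theta_m\log(mS_m)\big)$. Lemma \ref{slab} and an induction give $E_m(t_0)\le S_m$ for $k_0\le m\le k$.

Let $w_m=\log S_m/\log m-4\kappa$. We have
$$
\log S_{m+1}\le(1+\kappa\theta_m)\log S_m+\kappa\theta_m\log m\quad\text{and}\quad\log(m+1)\geq\Big(1+\frac{\theta_m}2\Big)\log m .
$$
It follows that
$$
\Big(1+\frac{\theta_m}2\Big)w_{m+1}\le(1+\kappa\theta_m)w_m+\kappa\theta_m(4\kappa-1)\le(1+\kappa\theta_m)w_m .
$$
Since $\kappa<1/2$ and $\sum\theta_m=\infty$, we get $\limsup w_m\le0$. Hence $S_m\le m^{5\kappa}$ for large $m$, and therefore
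\begin{equation}\label{growth}
E_k(t_0)\le Ak^{\frac15}\quad\text{whenever}\quad k\geq k_0\quad\text{and}\quad\Ts-t_0\le2^{-\frac k2}.
\end{equation}
The third lemma, also proved in Section \ref{sec3}, turns this into a contradiction.

\begin{lemme}\label{enst}
There are absolute constants $c_1$ and $C$ with the following property. Let $0<t_1<t_2<\Ts$ and $N\geq1$. Write $v^3=a+b$, where either $b=0$, or $b=\dot S_{J(t)}v^3$ with $J$ piecewise constant. Assume that on $[t_1,t_2]$
$$
\|v(t)\|_{\Bi}\le N\quad\text{and}\quad\|a(t)\|_{\Bi}\le c_1N^{-5}.
$$
Then
$$
\|\nabla v(t_2)\|_{L^2}^2\le CN^3\|\nabla v(t_1)\|_{L^2}^2\exp\Big(CN^{\frac32}\int_{t_1}^{t_2}\|\nabla b(t)\|_{L^\infty}dt\Big).
$$
\end{lemme}

\noindent{\it Conclusion of the proof of Theorems {\rm\ref{th1}} and {\rm\ref{th2}}.}
As $\|\nabla v\|_{L^2}^2$ is integrable in time and $1/\tau$ is not, there are times $t_1$ arbitrarily close to $\Ts$ with $(\Ts-t_1)\|\nabla v(t_1)\|_{L^2}^2\le1$. Take such a time, and define the large integer $n$ by $2^{-\frac{n+1}2}<\Ts-t_1\le2^{-\frac n2}$. Then
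$$
\|\nabla v(t_1)\|_{L^2}^2\le2^{\frac{n+1}2}<2^n .
$$
By \eqref{leray}, $\|\nabla v\|_{L^2}^2$ exceeds $2^n$ when $\tau=2^{-3n}$. So there is a first time $t_2>t_1$ at which $\|\nabla v\|_{L^2}^2=2^n$, and $\Ts-t_2\geq2^{-3n}$.

Let $t\in[t_1,t_2]$. In \eqref{basic}, we use the first bound of the minimum for $k<k_0$, the second one together with \eqref{growth} for $k_0\le k\le n$, and the third one for $k>n$. This gives
$$
\|v(t)\|_{\Bi}\le N:=A'n^{\frac1{10}},
$$
with $A'\geq1$ independent of $n$. By \eqref{hyp} and Bernstein's inequality, for large $n$,
$$
N^5\|a(t)\|_{\Bi}\le CA'^5n^{-\frac12}\le c_1\quad\text{and}\quad\int_{t_1}^{t_2}\|\nabla b\|_{L^\infty}dt\le\frac\eta n\log\big(2^{\frac{5n}2}\big)\le2 .
$$
Lemma \ref{enst} now yields
$$
2^n\le CA'^3n^{\frac3{10}}\,2^{\frac{n+1}2}\exp\big(CA'^{\frac32}n^{\frac3{20}}\big),
$$
which is false for large $n$. Theorems \ref{th1} and \ref{th2} are proved.
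\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th3}}]
Let $\psi(x)=x$ if $q$ is finite and $\psi(x)=x\log(e+1/x)$ if $q=\infty$, with $\psi(0)=0$. Suppose that $\sum_j\psi(\e_j)$ is finite. The function $\psi$ is countably subadditive, and $\psi(2^{-\frac l2}x)\le(1+l)2^{-\frac l2}\psi(x)$ for $l\geq0$. So $\sum_n\psi(\widetilde\e_n)$ is finite as well.

Let $k_0$ be large and $t^\circ+4^{-k_0}<t_0<\Ts$. We apply Lemma \ref{flux} with $a=v^3$ and $b=0$. Together with Lemma \ref{slab} it gives $E_m(t_0)\le S_m$ for all $m\geq k_0$, where $S_{k_0}$ is given by \eqref{S0} and
$$
S_{m+1}=S_m\Big(1+C\sum_{j\in\Z}\min\Big\{2^{-\frac{|j|}q}\,\widetilde\e_{m+j^+},\ 2^{-\frac{|j|}2}S_m^{\frac12}\Big\}\Big).
$$
This sequence is nondecreasing. Take logarithms and sum over $k_0\le m<k$, setting $n=m+j^+$ for each fixed $j$. Using \eqref{sum} when $q=\infty$, we obtain
\begin{align*}
\log S_k&\le\log S_{k_0}+C\sum_{n\geq k_0}\sum_{j\in\Z}\min\Big\{2^{-\frac{|j|}q}\,\widetilde\e_n,\ 2^{-\frac{|j|}2}S_k^{\frac12}\Big\}\\
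&\le\log S_{k_0}+C(1+\log S_k)\sum_{n\geq k_0}\psi(\widetilde\e_n).
\end{align*}
Choose $k_0$ so that $C\sum_{n\geq k_0}\psi(\widetilde\e_n)\le1/2$. Then $\log S_k\le1+2\log S_{k_0}$ for all $k\geq k_0$. By \eqref{basic}, there is $N\geq1$ such that $\|v(t)\|_{\Bi}\le N$ for all $t$ close to $\Ts$.

Since $\e_j$ tends to $0$, we can fix $J$ so that $a=v^3-\dot S_Jv^3$ satisfies $\|a(t)\|_{\Bi}\le c_1N^{-5}$ on $[t^\circ,\Ts[$. Moreover $\|\nabla\dot S_Jv^3\|_{L^\infty}\le C2^{\frac{5J}2}\|v_0\|_{L^2}$. Lemma \ref{enst} then shows that $\|\nabla v(t)\|_{L^2}$ stays bounded up to $\Ts$, which contradicts \eqref{leray}.
\end{proof}

\section{Proof of the three lemmas}\label{sec3}

\begin{proof}[Proof of Lemma {\rm\ref{slab}}]
We may assume $k>k_0$. Let $\Gamma(s,y)=(4\pi s)^{-\frac12}e^{-y^2/4s}$. For $z\in\R$ set
$$
G(t,x)=\Gamma(s,x_3-z)\quad\text{with}\quad s=t_0+4^{-k}-t .
$$
The local energy balance reads
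$$
\tfrac12(\partial_t-\Delta)|v|^2+|\nabla v|^2+\dive(Bv)=0 .
$$
We have $(\partial_t+\Delta)G=0$ and $\nabla_\h G=0$. Hence, with $t_*=t_0-4^{-k_0}$ and $t\in I_k$,
\begin{equation}\label{lei}
\frac12\int|v(t)|^2G\,dx+\int_{t_*}^t\!\int|\nabla v|^2G\,dxdt'=\frac12\int|v(t_*)|^2G\,dx+\int_{t_*}^t\!\int Bv^3\,\partial_3G\,dxdt' .
\end{equation}
On $I_k\times\{|x_3-z|<2^{-k}\}$ we have $G\geq2^k/C$. So the supremum of the left-hand side over $t$ and $z$ is at least $E_k/C$.

At time $t_*$ we have $4^{k_0}s\in[1,2]$, so that $G\le C2^{k_0}\exp(-2^{k_0}|x_3-z|)$. Summing over slabs of thickness $2^{-k_0}$, we bound the first term on the right by $CE_{k_0}$.

For the last term, split $[t_*,t_0]$ into the intervals $J_m=I_m\setminus I_{m+1}$, for $k_0\le m\le k-2$, and $J_{k-1}=I_{k-1}$. On $J_m$ we have $4^ms\in[1/4,2]$ and
$$
\partial_3G=4^m(\partial_y\Gamma)\big(4^ms,2^m(x_3-z)\big).
$$
Up to a constant factor, $\mathbf 1_{J_m}(t)(\partial_y\Gamma)(4^ms,y)$ is an admissible function $g$ in the definition of $F_m$. Thus $J_m$ contributes at most $CF_m$, and the lemma follows.
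\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{flux}}]
By scaling and translation we may take $k=0$, $z=0$ and $I_k=I=[-1,0]$. Write $M=E_0$, $\Sigma_z=\{|x_3-z|<1\}$ and
\begin{equation}\label{bracket}
[f]_r=\sup_{z\in\R}\int_I\|f(t)\|_{L^r(\Sigma_z)}dt .
\end{equation}
By H\"older's inequality and the embedding of $H^1(\Sigma_z)$ in $L^6(\Sigma_z)$,
$$
\sup_{t,z}\|v\otimes v\|_{L^1(\Sigma_z)}+[\nabla(v\otimes v)]_1+[\nabla(v\otimes v)]_{\frac32}\le CM .
$$
Let $B_j=\dD_jB$. It is obtained by applying the multipliers $\varphi(2^{-j}\xi)\big(\frac12\delta_{\alpha\beta}-\xi_\alpha\xi_\beta|\xi|^{-2}\big)$ to the products $v^\alpha v^\beta$. Therefore
$$
B_j=h_j*(v\otimes v)=2^{-j}\,\widetilde h_j*\nabla(v\otimes v),
$$
where $h_j=2^{3j}h(2^j\cdot)$, $\widetilde h_j=2^{3j}\widetilde h(2^j\cdot)$, and $h$, $\widetilde h$ are fixed tensor valued Schwartz functions. We apply Lemma \ref{kern} to the first formula for $j\le0$ and to the second for $j\geq0$. This gives
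\begin{equation}\label{Bj}
\sup_{t,z}\|B_j\|_{L^1(\Sigma_z)}\le CM,\qquad[B_j]_1\le CM2^{-j^+},\qquad[B_j]_2\le CM2^{-\frac{|j|}2},
\end{equation}
the first bound following from the first formula for every $j$. If $q'$ is the conjugate exponent of $q$, H\"older's inequality gives
\begin{equation}\label{Bjq}
[B_j]_{q'}\le[B_j]_1^{1-\frac2q}[B_j]_2^{\frac2q}\le CM\,2^{-j^+(1-\frac2q)}\,2^{-\frac{|j|}q}.
\end{equation}

Fix an admissible $g$ and set $f_j=gB_j$. Since $B=\sum_jB_j$ in $L^2$, it suffices to bound
$$
\Phi_j=\int_I\Big|\int v^3f_j\,dx\Big|dt
$$
in two ways. First, cutting $\R^3$ into the slabs $\Sigma_n$, $n\in\Z$, and using the decay of $g$, we get
\begin{equation}\label{first}
\Phi_j\le C\sup_{t,z}\|v^3\|_{L^2(\Sigma_z)}\,[B_j]_2\le CM^{\frac32}2^{-\frac{|j|}2}.
\end{equation}

For the second bound we split $v^3=a+b$. By \eqref{Bj} we have $\|f_j(t)\|_{L^1}\le CM$, so $b$ contributes at most $C\beta M$ to $\Phi_j$. As $B_j$ is spectrally localized, \eqref{kr} gives $[\nabla^lB_j]_{q'}\le C2^{lj}[B_j]_{q'}$. Leibniz' rule and the decay of $g$ and its derivatives then give
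$$
\int_I\|f_j\|_{L^{q'}}dt\le C[B_j]_{q'}\quad\text{and}\quad\int_I\|\Delta f_j\|_{L^{q'}}dt\le C4^{j^+}[B_j]_{q'}.
$$
We pair $\dD_ia$ with $f_j$ either directly, or after writing $\dD_ia=\Delta(\Delta^{-1}\dD_ia)$ and integrating by parts. We find
$$
\int_I\Big|\int\dD_ia\,f_j\,dx\Big|dt\le C\e_i\,2^{i(1-\frac3q)}\min\big(1,4^{j^+-i}\big)[B_j]_{q'}.
$$
Because $\frac12\le1-\frac3q\le1$, we have
$$
2^{(i-j^+)(1-\frac3q)}\min\big(1,4^{j^+-i}\big)\le2^{-\frac{|i-j^+|}2}.
$$
By \eqref{Bjq} we also have $2^{j^+(1-\frac3q)}[B_j]_{q'}\le CM2^{-\frac{|j|}q}$. Summing over $i$, we conclude that
\begin{equation}\label{second}
\Phi_j\le CM\big(2^{-\frac{|j|}q}\,\widetilde\e_{j^+}+\beta\big).
\end{equation}
The lemma follows from \eqref{first} and \eqref{second}.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{enst}}]
Set $X=\|\nabla^2v\|_{L^2}^2$ and $Y=\|\nabla\nabla_\h v\|_{L^2}^2$. For $i=1,2,3$,
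$$
\frac12\frac d{dt}\|\partial_iv\|_{L^2}^2+\|\nabla\partial_iv\|_{L^2}^2=-\sum_{j,k=1}^3\int\partial_iv^j\,\partial_jv^k\,\partial_iv^k\,dx .
$$
Each product on the right contains a horizontal derivative or the factor $\partial_3v^3=-\partial_1v^1-\partial_2v^2$. Hence
\begin{equation}\label{full}
\frac12\frac d{dt}\|\nabla v\|_{L^2}^2+X\le C\int|\nabla_\h v|\,|\nabla v|^2dx .
\end{equation}
Next we sum over $i=1,2$ only, as in \cite{KZ,CT,CGZ}. Let $P$ be the $2\times2$ matrix $(\partial_iv^j)_{i,j\le2}$. By the Cayley-Hamilton theorem, the products with $j,k\le2$ add up to
$$
{\rm tr}(P^2P^{T})={\rm tr}P\,(|P|^2-\det P),\qquad\text{where}\quad{\rm tr}P=-\partial_3v^3 .
$$
Every other product contains a derivative of $v^3$ and, as a separate factor, a horizontal derivative of $v$. So
\begin{equation}\label{hor}
\frac12\frac d{dt}\|\nabla_\h v\|_{L^2}^2+Y\le C\int|\nabla v^3|\,|\nabla v|\,|\nabla_\h v|\,dx .
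\end{equation}
The divergence free condition gives $\|\nabla^2a\|_{L^2}^2\le C\|\nabla^2v^3\|_{L^2}^2\le CY$. We now use the refined Sobolev inequality \eqref{gmo}; see \cite{Zh} for the related smallness criterion on the whole field. It gives
$$
\|\nabla v\|_{L^3}^3\le CNX,\qquad\|\nabla_\h v\|_{L^3}^3\le CNY,\qquad\|\nabla a\|_{L^3}^3\le Cc_1N^{-5}Y .
$$
The right-hand side of \eqref{full} is thus at most $CNY^{\frac13}X^{\frac23}\le\frac12X+C_1N^3Y$, with $C_1\geq1$. Put $\delta=(4C_1N^3)^{-1}$ and
$$
\mathcal G=\|\nabla_\h v\|_{L^2}^2+\delta\|\nabla v\|_{L^2}^2 .
$$
The right-hand side of \eqref{hor} is at most
$$
Cc_1^{\frac13}N^{-1}X^{\frac13}Y^{\frac23}+C\|\nabla b\|_{L^\infty}\|\nabla v\|_{L^2}\|\nabla_\h v\|_{L^2}\le Cc_1^{\frac13}(\delta X+Y)+CN^{\frac32}\|\nabla b\|_{L^\infty}\mathcal G .
$$
Adding $\delta$ times \eqref{full} to \eqref{hor}, we obtain
$$
\frac12\mathcal G'+\frac34Y+\frac\delta2X\le Cc_1^{\frac13}(\delta X+Y)+CN^{\frac32}\|\nabla b\|_{L^\infty}\mathcal G .
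$$
For $c_1$ small enough, the first term on the right is absorbed. Since $\delta\|\nabla v\|_{L^2}^2\le\mathcal G\le2\|\nabla v\|_{L^2}^2$, Gronwall's lemma concludes the proof.
\end{proof}

\appendix
\section{}

We use the homogeneous Littlewood-Paley decomposition of \cite{BCD}. Let $\chi$ be a smooth radial function equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\geq4/3$, and let $\varphi=\chi(\cdot/2)-\chi$. Set $\dot S_j=\chi(2^{-j}D)$, $\dD_j=\varphi(2^{-j}D)$ and
$$
\|f\|_{\dot B^s_{q,\infty}}=\sup_{j\in\Z}2^{js}\|\dD_jf\|_{L^q}.
$$
For $q=\infty$ and $s=-1+2\gamma<0$ this norm is equivalent to \eqref{heatnorm}. Bernstein's inequality states that
$$
\|\nabla^l\dD_jf\|_{L^{q_2}}\le C2^{j(l+\frac3{q_1}-\frac3{q_2})}\|\dD_jf\|_{L^{q_1}}\quad\text{for}\quad q_1\le q_2,
$$
and the same holds for $\dot S_j$. Since $\chi e^{|\xi|^2}$ and $\varphi e^{|\xi|^2}$ are test functions, we also have
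\begin{equation}\label{heatblocks}
\|\dot S_jf\|_{L^\infty}+\|\dD_jf\|_{L^\infty}\le C\|e^{4^{-j}\Delta}f\|_{L^\infty}.
\end{equation}
The next lemma is a version of Bernstein's inequality for the norms \eqref{bracket}.

\begin{lemme}\label{kern}
Let $h$ be a Schwartz function and $h_j=2^{3j}h(2^j\cdot)$. Then
\begin{gather}
[h_j*f]_r\le C[f]_r\quad\text{for all } j\in\Z\text{ and }1\le r\le\infty,\label{kr}\\
[h_j*f]_2\le C2^{\frac j2}[f]_{\frac32}\ \text{ for }j\geq0,\qquad[h_j*f]_2\le C2^j[f]_1\ \text{ for }j\le0,\label{k2}\\
\|h_j*f\|_{L^\infty}\le C2^{\frac{3j}2}\sup_{z\in\R}\|f\|_{L^2(|x_3-z|<2^{-j})}.\label{kinf}
\end{gather}
Inequality \eqref{kr} also holds for the norm $\sup_z\|f\|_{L^r(\Sigma_z)}$.
\end{lemme}

\begin{proof}
The norms in \eqref{kr} are translation invariant, so \eqref{kr} follows from Minkowski's inequality. Let $h_{j,n}$ be the restriction of $h_j$ to $\{n\le x_3<n+1\}$. Young's inequality, applied to each piece, gives
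$$
[h_j*f]_2\le C[f]_r\sum_{n\in\Z}\|h_{j,n}\|_{L^\rho}\quad\text{with}\quad\frac1\rho+\frac1r=\frac32\,\cdotp
$$
We have $|h(x)|\le C(1+|x_1|+|x_2|)^{-3}(1+|x_3|)^{-2}$. For $j\geq0$ and $\rho=6/5$, the terms $n=0,-1$ are at most $C2^{\frac j2}$ and the others are at most $Cn^{-2}$. For $j\le0$ and $\rho=2$, the $n$-th term is at most $C4^j(1+2^j|n|)^{-2}$, so the sum is at most $C2^j$. This proves \eqref{k2}. By scaling, it suffices to prove \eqref{kinf} for $j=0$, where it follows from the Cauchy-Schwarz inequality applied to each $h_{0,n}$.
\end{proof}

The last lemma is due to P. G\'erard, Y. Meyer and F. Oru \cite{GMO}. We recall its short proof.

\begin{lemme}
For $f\in H^1(\R^3)$,
\begin{equation}\label{gmo}
\|f\|_{L^3}^3\le C\|f\|_{\dot B^{-2}_{\infty,\infty}}\|\nabla f\|_{L^2}^2 .
\end{equation}
\end{lemme}

\begin{proof}
Let $K=\|f\|_{\dot B^{-2}_{\infty,\infty}}$, so that $\|\dot S_jf\|_{L^\infty}\le C4^jK$. Given $\lambda>0$, take the largest $j$ with $C4^jK\le\lambda/2$. Then
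$$
\big|\{|f|>\lambda\}\big|\le4\lambda^{-2}\|f-\dot S_jf\|_{L^2}^2\le C\lambda^{-2}\int_{CK|\xi|^2\geq\lambda}|\widehat f(\xi)|^2d\xi .
$$
Multiplying by $3\lambda^2$ and integrating in $\lambda$ gives \eqref{gmo}.
\end{proof}

\end{document}
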